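\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}
\title[Doubly primitive knots in $S^1\times S^2$]{Doubly primitive knots in $S^1\times S^2$ and\\ cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The homology classes in lens spaces which contain a knot with a longitudinal $S^1\times S^2$ surgery are determined. This proves a conjecture of Baker, Buck and Lecuona, previously known for two of the four families of lens spaces which can occur. A corollary is their conjectured classification of the doubly primitive knots in $S^1\times S^2$, the analogue of Greene's theorem that Berge's list of doubly primitive knots in $S^3$ is complete. The proof is an analysis of the correction term in the orbifold index theorem at a cyclic quotient singularity. Differences of this term are sums of sawtooth functions, and a few of these sums suffice to identify the homology class.
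\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

If $K$ is a knot in a closed oriented three-manifold, a Dehn surgery on $K$ is called {\em longitudinal} when its slope meets the meridian once. The core of the new solid torus is the {\em dual} knot, and a longitudinal surgery on the dual returns the original manifold. For relatively prime integers $N$ and $q$, the lens space $L(N,q)$ is the result of $-N/q$ surgery on the unknot. It is a union of two solid tori, and we orient their cores so that the corresponding generators $\mu,\mu'$ of $H_1(L(N,q))=\ZZ/N\ZZ$ satisfy
\begin{align}
\mu'=q\mu.
\end{align}

A knot is {\em doubly primitive} if it lies on a genus two Heegaard surface and crosses a meridian disk of each handlebody exactly once. Berge observed that surgery along the surface framing then gives a lens space, and he wrote down a list of such knots in $S^3$ \cite{Berge}. In \cite{Greene}, Greene found all the lens spaces obtained by longitudinal surgery on knots in $S^3$, together with the homology classes of the dual knots. It follows from his theorem that Berge's list is complete.

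In this paper, we study the same problem with $S^1\times S^2$ in place of $S^3$. A lens space with finite fundamental group which is obtained by longitudinal surgery on a knot in $S^1\times S^2$ bounds a rational homology ball, and the lens spaces with the latter property were classified by Lisca \cite{Lisca}. Rasmussen noticed that all of them do arise by such a surgery \cite[Section 1.5]{Greene}. Up to homeomorphism, they are the spaces $L(m^2,q)$ in the four rows of Table~\ref{table}; see \cite[Theorem 1.3 and Remark 1.5]{BBL}. Here $m$ and $d$ are integers of either sign, and homeomorphisms may reverse orientation.

\begin{table}[ht]
\caption{The pairs $(L(m^2,q),k\mu)$}
\label{table}
\begin{tabular}{|c|l|l|l|}
\hline
Row & $q$ & Condition & $k$\\ \hline
1 & $md+1$ & $\gcd(m,d)=1$ & $\pm m,\ \pm dm$\\ \hline
2 & $md+1$ & $\gcd(m,d)=2$ & $\pm m$\\ \hline
3 & $d(m-1)$ & $d$ odd, $d\mid m-1$ & $\pm m,\ \pm dm$; also $\pm2m$ if $m=1-2d$\\ \hline
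4 & $d(m-1)$ & $d\mid 2m+1$ & $\pm m,\ \pm dm$\\ \hline
\end{tabular}
\end{table}

Lisca's argument does not identify the homology class of the dual knot. Baker, Buck and Lecuona showed that each class $k\mu$ in the last column contains a knot with a longitudinal $S^1\times S^2$ surgery, and conjectured that no other class does \cite[Theorem 1.9 and Conjecture 1.10]{BBL}. Cebanu proved this for the lens spaces in rows 1 and 2; see \cite{Cebanu} and \cite[Remark 1.11]{BBL}. To our knowledge, rows 3 and 4 have remained open. Our main theorem is the full conjecture:

\begin{theorem}
\label{mainthm}
Let $L$ be a lens space. A class $\kappa\in H_1(L)$ contains a knot with a longitudinal $S^1\times S^2$ surgery if and only if $(L,\kappa)$ is homeomorphic to one of the pairs in Table~\ref{table}.
\end{theorem}

\begin{remark}
\label{degenerate}
As in \cite{BBL}, we count $S^3$ and $S^1\times S^2$ as lens spaces. They appear in row 1 with $m=\pm1$ and $m=0$, and in both cases $\kappa=0$. For these two spaces the theorem is immediate, since a longitudinal surgery on a knot of winding number $w\neq0$ in $S^1\times S^2$ has first homology of order $w^2$. We will therefore assume that $|m|\geq2$, and write $p=|m|$.
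\end{remark}

\subsection{Doubly primitive knots}
Three families of doubly primitive knots in $S^1\times S^2$ are described in \cite{BBL}:
\begin{itemize}
\item The {\em Berge--Gabai knots}, which lie in a Heegaard solid torus and have a solid torus surgery there. Their duals represent $\pm m\mu$ and $\pm m\mu'$.
\item The knots which embed in the fiber of a genus one fibered knot. Their duals represent the classes $\pm dm\mu$ in row 1.
\item The {\em sporadic knots}. Their duals represent the classes $\pm2m\mu=\mp4m\mu'$ in row 3.
\end{itemize}
Baker, Buck and Lecuona conjectured that there are no others \cite[Conjecture 1.2]{BBL}, and reduced this to the statement of Theorem~\ref{mainthm}. We thus obtain the following classification:

\begin{theorem}
\label{dpthm}
Up to homeomorphism, every doubly primitive knot in $S^1\times S^2$ is a Berge--Gabai knot, a knot in the fiber of a genus one fibered knot, or a sporadic knot.
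\end{theorem}

\subsection{Cyclic quotient singularities}
The lens space $L(N,q)$ is the link of the quotient of $\CC^2$ by the action $(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2)$ of the $N$th roots of unity. In Kawasaki's index theorem for the Dolbeault complex with coefficients in a line bundle \cite{Kawasaki}, such a singular point contributes a correction term
\begin{align}
\label{Tdef}
T_q(i)=\frac1N\sum_{\zeta^N=1,\ \zeta\neq1}\frac{\zeta^i}{(1-\zeta)(1-\zeta^q)},
\end{align}
where $i\in\ZZ/N\ZZ$ records the action on the fiber. We will always have $N=p^2$.

\begin{definition}
\label{admdef}
Let $q$ be prime to $p$, and let $k$ be an element of order $p$ in $\ZZ/p^2\ZZ$. The pair $(q,k)$ is {\em admissible} if
\begin{align}
\label{adm}
|T_q(i+k)-T_q(i)|<1\quad\text{for all } i.
\end{align}
\end{definition}

Results of Cebanu and of Ni and Wu imply that the class of a knot with a longitudinal $S^1\times S^2$ surgery is admissible; see Proposition~\ref{surgery}. The use of a numerical condition of this kind follows the approach proposed by Rasmussen for knots in $S^3$ \cite{Rasmussen}. Our contribution is to solve the inequality:

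\begin{theorem}
\label{admthm}
Let $L(m^2,q)$ be one of the lens spaces in Table~\ref{table}, with $p=|m|\geq2$. If $(q,k)$ is admissible, then $(L(m^2,q),k\mu)$ is homeomorphic to one of the pairs in Table~\ref{table}.
\end{theorem}

The method has a step in common with the work of Lock and Viaclovsky on anti-self-dual orbifolds \cite{LV}. They evaluate the correction term of the anti-self-dual deformation complex by using Eisenstein's formula to extract sawtooth functions from a trigonometric sum, one for $q$ and one for its inverse, and then relating these by reciprocity. We also apply Eisenstein's formula to \eqref{Tdef}. The sum itself has no closed form, but its differences in the two directions $\mu$ and $\mu'$ are sawtooth functions. An integrality argument shows that the left side of \eqref{adm} vanishes on a coset of $p\ZZ$, so its other values are explicit sums of these functions. Comparing the sawtooth functions for $q$ with those for its inverse then leaves very few possibilities for $k$.

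\subsection{Outline of paper}
In Section~\ref{correction}, we derive the sawtooth formulas for $T_q$ and explain how a surgery leads to \eqref{adm}. Section~\ref{explicit} contains an explicit formula for the differences of $T_q$, and the three restrictions on $k$ which we draw from it. These are applied in Section~\ref{firstrows} when $q\equiv\pm1\bmod p$, which gives a short proof of Cebanu's cases, and in Section~\ref{lastrows} to rows 3 and 4. The theorems stated above are proved in Section~\ref{proofs}.

\section{The correction term}
\label{correction}

Fix $p\geq2$ and $N=p^2$. Let $q$ be prime to $p$, and let $q'$ denote its inverse modulo $N$. For $x\in\ZZ+\frac12$ we use the sawtooth function
\begin{align}
S(x)=\Big(\Big(\frac xN\Big)\Big)=\frac xN-\Big\lfloor\frac xN\Big\rfloor-\frac12.
\end{align}
For an integer $a$ with $0<a<p$, it satisfies
\begin{align}
\label{jump}
S(x)-S(x+ap)=
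\begin{cases}
1-a/p&\text{when } x\in(-ap,0)+N\ZZ,\\
-a/p&\text{otherwise.}
\end{cases}
\end{align}

\subsection{Sawtooth formulas}
The following identities are classical. For their counterparts in Heegaard Floer homology, see \cite{LeeLipshitz, JRW}.

\begin{proposition}
\label{saw}
For every $i$ we have
\begin{enumerate}
\item $T_q(i)-T_q(i+q)=S(i-\frac12)$,
\item $T_q(i)-T_q(i+1)=S(q'i-\frac12)$,
\item $T_q(1+q-i)=T_q(i)$,
\item $T_{q'}(i)=T_q(qi)$ and $T_{-q}(i)=-T_q(i+q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Tdef}, part (1) is Eisenstein's formula in the form
\begin{align}
\frac1N\sum_{\zeta^N=1,\ \zeta\neq1}\frac{\zeta^i}{1-\zeta}=S\big(i-\tfrac12\big).
\end{align}
To verify it, note that each side is a function $f$ on $\ZZ/N\ZZ$ of mean zero for which $f(i)-f(i+1)$ equals $1-1/N$ at $i=0$ and $-1/N$ elsewhere. The substitutions $\zeta\mapsto\zeta^{-1}$ and $\zeta\mapsto\zeta^q$ give (3) and the first identity in (4). The second identity in (4) follows from $(1-\zeta^{-q})^{-1}=-\zeta^q(1-\zeta^q)^{-1}$. Finally, (2) is part (1) for $T_{q'}$, evaluated at $q'i$.
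\end{proof}

\begin{remark}
\label{symrem}
By Proposition~\ref{saw} (4), admissibility is preserved by each of
\begin{align}
\label{sym}
(q,k)\mapsto(q,-k),\qquad (q,k)\mapsto(-q,k),\qquad (q,k)\mapsto(q',q'k).
\end{align}
The homeomorphism type of the pair $(L(N,q),k\mu)$ is preserved as well. The first operation reverses both cores, the second reverses the orientation of the lens space, and the third exchanges the two solid tori.
\end{remark}

\subsection{The surgery inequality}
We need three known results. Let $\mathrm{d}(Y,\mathfrak s)$ denote the Ozsv\'ath--Szab\'o invariant of a rational homology sphere $Y$ with a $\mathrm{Spin}^c$ structure $\mathfrak s$ \cite{OS}, and let $H_1(Y)$ act on $\mathrm{Spin}^c$ structures by Poincar\'e duality.

\begin{enumerate}
\item[(a)] The $\mathrm d$-invariant of a lens space agrees, up to sign and an additive constant, with twice its Reidemeister--Turaev torsion \cite[Section 10]{Nemethi}. That is, there are a $\mathrm{Spin}^c$ structure $\mathfrak s_0$, a constant $c$ and a fixed sign such that
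\begin{align}
\mathrm d(L(N,q),\mathfrak s_0+i\mu)=c\pm2T_q(i)\quad\text{for all }i.
\end{align}

\item[(b)] A homologically nontrivial knot in $S^1\times S^2$ with a longitudinal lens space surgery can be isotoped to be transverse to every sphere $\{\theta\}\times S^2$. This follows from Cebanu's theorem that the exterior is fibered \cite{Cebanu}; see \cite[Theorem 1.16 and Lemma 1.18]{BBL}, and also \cite{NiVafaee}.

\item[(c)] Let $K$ be an oriented knot in a rational homology sphere $Y$. Let $F$ be a connected oriented surface, properly embedded in the exterior of $K$, whose boundary consists of coherently oriented parallel curves running a total of $w>0$ times along $K$. Then for every $\mathfrak s$,
\begin{align}
\mathrm d(Y,\mathfrak s+[K])-\mathrm d(Y,\mathfrak s)\leq1-\frac{\chi(F)}{w}.
\end{align}
This is a theorem of Ni and Wu \cite[Theorem 1.1]{NiWu}. An earlier bound in terms of torsion is due to Turaev \cite{Turaev}.
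\end{enumerate}

\begin{proposition}
\label{surgery}
If a knot $K\subset L(p^2,q)$ in the class $k\mu$ has a longitudinal $S^1\times S^2$ surgery, then $(q,k)$ is admissible.
\end{proposition}

\begin{proof}
Let $K^*\subset S^1\times S^2$ be the dual knot, and let $w\geq0$ be its winding number. View $S^1\times S^2$ as $0$-surgery on an unknot with meridian $x$, and let $y$ be the meridian of $K^*$. Then $H_1(L(p^2,q))$ is generated by $x$ and $y$, with relations
\begin{align}
wy=0,\qquad wx+fy=0,
\end{align}
where the integer $f$ is the framing. Hence $w=p$. The quotient by $y$ has order $p$, so $y$ has order $p$. Since the surgery is longitudinal, $y$ is a longitude of $K$, and therefore $k$ has order $p$.

By (b), some sphere $\{\theta\}\times S^2$ meets $K^*$ in exactly $p$ points, all of the same sign. Its intersection with the knot exterior is a surface $F$ as in (c), with $w=p$ and $\chi(F)=2-p$. Applying (c) with both orientations of $K$, and then (a), we find
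\begin{align}
2\,|T_q(i+k)-T_q(i)|\leq2-\frac2p
\end{align}
for all $i$, which implies \eqref{adm}.
\end{proof}

\section{Explicit formula for the differences}
\label{explicit}

Throughout this section $(q,k)$ is an admissible pair. For an integer $a$, let $\|a\|$ be the distance from $a$ to the nearest multiple of $p$, and define
\begin{align}
r=\|k/p\|,\qquad s=\|q'k/p\|.
\end{align}
Thus $k\mu=\pm rp\,\mu=\pm sp\,\mu'$. Both $r$ and $s$ are prime to $p$ and at most $p/2$. In particular, $r\geq2$ implies $r<p/2$. The first two operations in \eqref{sym} fix $r$ and $s$, while the third exchanges them.

Replacing $k$ by $-k$ if necessary, we take $k=rp$, and write
\begin{align}
A(i)=T_q(i+k)-T_q(i).
\end{align}
Then $|A(i)|<1$ for all $i$, and Proposition~\ref{saw} gives
\begin{align}
\label{stepq}
A(i+q)-A(i)&=S\big(i-\tfrac12\big)-S\big(i-\tfrac12+rp\big),\\
\label{step1}
A(i+1)-A(i)&=S\big(q'i-\tfrac12\big)-S\big(q'i-\tfrac12+q'k\big).
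\end{align}

\subsection{A vanishing coset}
We represent the residue $q$ modulo $p^2$ by an integer of the form
\begin{align}
\label{oddform}
q=n+up,\qquad n\text{ and }u\text{ odd}.
\end{align}
This is always possible. Indeed, $q-p$ is odd when $p$ is even, and can be made odd by adding $p^2$ to $q$ when $p$ is odd, so we may take $u=1$. The results below hold for any choice of \eqref{oddform}. Define
\begin{align}
i_0=\frac{1+q-p}{2},\qquad C=i_0+p\ZZ\subset\ZZ/N\ZZ.
\end{align}

\begin{proposition}
\label{vanish}
We have $A(i)=0$ for all $i\in C$.
\end{proposition}

\begin{proof}
Let $B(i)=T_q(i+p)-T_q(i)$. Since $1+q-i_0=i_0+p$, Proposition~\ref{saw} (3) shows that $B(i_0)=0$. By Proposition~\ref{saw} (1) and \eqref{jump},
\begin{align}
B(i+q)-B(i)\equiv-\frac1p\mod\ZZ,
\end{align}
so $B(i+pq)-B(i)$ is an integer. As $pq$ generates $p\ZZ/N\ZZ$, the function $B$ takes integer values on $C$. The same is then true of $A(i)=\sum_{j=0}^{r-1}B(i+jp)$, and $|A|<1$ forces these values to be zero.
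\end{proof}

This is an arithmetic form of the familiar fact that the $\mathrm d$-invariant vanishes on the $\mathrm{Spin}^c$ structures which extend over a rational homology ball \cite{OS}.

\subsection{The counting formula}
For $t\geq0$, define
\begin{align}
\label{beta}
\beta_t=tu+\Big\lfloor\frac{(2t+1)n}{2p}\Big\rfloor\in\ZZ/p\ZZ.
\end{align}
By a {\em window} we mean a set of $r$ consecutive residues modulo $p$.

\begin{theorem}
\label{count}
For every window $W$ there is an $i\in C$ such that, for all integers $X\geq0$,
\begin{align}
\label{countform}
A(i+Xq)=\#\{0\leq t<X:\beta_t\in W\}-\frac{Xr}{p}.
\end{align}
In particular, the right hand side has absolute value less than $1$.
\end{theorem}

\begin{proof}
Let $i=i_0+cp$. From \eqref{oddform},
\begin{align}
i+tq-\frac12=\frac{(2t+1)n}{2}+p\Big(c+\frac{u-1}{2}+tu\Big).
\end{align}
This number lies in $(-rp,0)+N\ZZ$ exactly when $c+\frac{u-1}2+\beta_t$ is congruent to one of $-r,\dots,-1$ modulo $p$. We choose $c$ so that this condition reads $\beta_t\in W$. Now add the equations \eqref{stepq} at $i,i+q,\dots,i+(X-1)q$, and use \eqref{jump} and $A(i)=0$.
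\end{proof}

\begin{corollary}
\label{cor}
We have the following:
\begin{enumerate}
\item The residues $\beta_0,\dots,\beta_{p-1}$ are distinct.
\item $r\leq\|\beta_1-\beta_0\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $X=p$ the right side of \eqref{countform} is an integer, hence zero. So every window contains exactly $r$ of the first $p$ terms. Comparing neighboring windows, we see that the number of times a residue occurs is unchanged when $r$ is added to it. Since $r$ is prime to $p$, each residue occurs once, which is (1).

If (2) failed, some window would contain both $\beta_0$ and $\beta_1$. For this window and $X=2$, the right side of \eqref{countform} would be $2-2r/p\geq1$.
\end{proof}

\subsection{A reciprocity inequality}
Corollary~\ref{cor} bounds $r$ from above, and by symmetry it bounds $s$ as well. A lower bound comes from combining one sawtooth function for $q$ with one for $q'$.

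\begin{theorem}
\label{recip}
We have the following inequalities:
\begin{enumerate}
\item If $r\leq s$, then $(r-1)\|q'\|<s$.
\item If $s\leq r$, then $(s-1)\|q\|<r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two statements are exchanged by the third operation in \eqref{sym}, so we prove (1). Fix $x\in\ZZ+\frac12$, and regard the expressions below as functions of $i\in C$. By \eqref{jump},
\begin{align}
\begin{split}
S(i+x)-S(i+x+rp)&=\one_{P}(i)-\frac rp,\\
S(q'i+x)-S(q'i+x+sp)&=\one_{P'}(i)-\frac sp,
\end{split}
\end{align}
where $P\subset C$ is an arithmetic progression with $r$ terms and difference $p$, and $P'\subset C$ is one with $s$ terms and difference $qp$. The positions of $P$ and $P'$ depend on $x$, but will not matter.

There are two cases. If $q'k\equiv sp\bmod N$, then Proposition~\ref{vanish} and \eqref{step1} give $A(i+1)=\one_{P'}(i)-s/p$ on $C$, for some such $P'$. By \eqref{stepq}, for some such $P$,
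\begin{align}
A(i+1-q)=\Big(\one_{P'}(i)-\frac sp\Big)-\Big(\one_P(i)-\frac rp\Big).
\end{align}
If $q'k\equiv-sp\bmod N$, we get $A(i+1)=-(\one_{P'}(i)-s/p)$ instead, and
\begin{align}
A(i+1+q)=-\Big(\one_{P'}(i)-\frac sp\Big)+\Big(\one_P(i)-\frac rp\Big).
\end{align}
In either case, admissibility says that
\begin{align}
\Big|\one_P(i)-\one_{P'}(i)+\frac{s-r}{p}\Big|<1\quad\text{for all } i\in C.
\end{align}
Since $r\leq s$, it follows that $P\subset P'$.

We now multiply by $q'$, translate, and divide by $p$. This produces a progression in $\ZZ/p\ZZ$, with $r$ terms and difference $q'$, whose terms are represented by integers in $\{0,\dots,s-1\}$. The difference of two successive representatives is congruent to $q'$ and has absolute value less than $p/2$. These differences are therefore all equal, and have absolute value $\|q'\|$. Hence $(r-1)\|q'\|\leq s-1$.
\end{proof}

\section{Admissible classes when $q\equiv\pm1$ mod $p$}
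\label{firstrows}

This section covers rows 1 and 2 of Table~\ref{table}, for which the topological conclusion is due to Cebanu \cite{Cebanu}. By Remark~\ref{symrem}, it is enough to consider $q\equiv1\bmod p$.

\begin{proposition}
\label{row12}
Let $q\equiv1+dp\bmod p^2$. If $(q,k)$ is admissible and $r\geq2$, then $\gcd(d,p)=1$ and $k\equiv\pm dp\bmod p^2$.
\end{proposition}

\begin{proof}
Recall that $2\leq r<p/2$. Only the residue of $d$ modulo $p$ matters, so we may assume either that $d$ and $p$ are both even, or that $d$ is odd.

Suppose that $d$ and $p$ are even. We take $n=p+1$ and $u=d-1$ in \eqref{oddform}, so that
\begin{align}
\beta_t=td+\Big\lfloor\frac12+\frac{2t+1}{2p}\Big\rfloor.
\end{align}
Thus $\beta_t=td$ for $0\leq t<p/2$, and $\beta_{p/2}=1$. By Corollary~\ref{cor} (1), the first $p/2$ terms are exactly the even residues. Now $r$ is odd and at least $3$, so the window $\{0,\dots,r-1\}$ contains $1$ and $(r+1)/2$ even residues. For $X=p/2+1$, the right side of \eqref{countform} is then
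\begin{align}
\frac{r+3}{2}-\Big(\frac p2+1\Big)\frac rp=\frac32-\frac rp>1,
\end{align}
which is a contradiction.

So $d$ is odd, and we take $n=1$ and $u=d$. Then $\beta_t=td$ for $0\leq t<p$, and Corollary~\ref{cor} (1) shows that $\gcd(d,p)=1$. Choose $X$ with $0<X<p$ and $Xr=1+ep$ for an integer $e$. Fix a window $W$, and for $c\in\ZZ/p\ZZ$ let
\begin{align}
g(c)=\#\{0\leq t<X: c+td\in W\}.
\end{align}
Theorem~\ref{count}, applied to the window $W-c$, shows that $g(c)$ is $e$ or $e+1$. Since $\sum_cg(c)=Xr=1+ep$, the value $e+1$ is taken exactly once. Consequently
\begin{align}
g(c+d)-g(c)=\one_W(c+Xd)-\one_W(c)
\end{align}
is nonzero for exactly two values of $c$. On the other hand, because $r<p/2$, the symmetric difference of $W$ and $W-Xd$ has $2\min(r,\|Xd\|)$ elements. As $r\geq2$, we conclude that $Xd\equiv\pm1\bmod p$. Multiplying by $r$ gives $d\equiv\pm r\bmod p$, which is the assertion about $k$.
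\end{proof}

\section{Admissible classes on the remaining lens spaces}
\label{lastrows}

In rows 3 and 4 of Table~\ref{table}, write $m=\epsilon p$ with $\epsilon=\pm1$, and let $n=|d|$. Up to sign, we then have
\begin{align}
\label{qform}
q=n(1-\epsilon p),
\end{align}
where $n$ is an odd divisor of $p-\epsilon$ in row 3, and a divisor of $2p+\epsilon$ in row 4. This is of the form \eqref{oddform} with $u=-\epsilon n$, so
\begin{align}
\label{beta34}
\beta_t=-\epsilon nt+\Big\lfloor\frac{(2t+1)n}{2p}\Big\rfloor.
\end{align}
If $3n<2p$, then $\beta_0=0$ and $\beta_1=-\epsilon n$. For an admissible pair, Corollary~\ref{cor} (2) therefore gives
\begin{align}
\label{rbound}
r\leq\|q\|\qquad\text{when } 3n<2p.
\end{align}

\subsection{The case when $n$ divides $2p+\epsilon$}
Here the inverse of $q$ has the same form as $q$, and the upper and lower bounds conflict at once.

\begin{proposition}
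\label{row4}
Let $2p+\epsilon=nn'$ with $n,n'\geq5$, and let $q$ be given by \eqref{qform}. If $(q,k)$ is admissible, then $r=1$ or $s=1$.
\end{proposition}

\begin{proof}
Modulo $p^2$ we have
\begin{align}
q\cdot\epsilon n'(1-\epsilon p)=(1+2\epsilon p)(1-\epsilon p)^2\equiv1,
\end{align}
so that
\begin{align}
\label{inverse4}
\epsilon q'\equiv n'(1-\epsilon p)\mod p^2.
\end{align}
Both $3n$ and $3n'$ are at most $3(2p+1)/5$, which is less than $2p$. Applying \eqref{rbound} to $(q,k)$ and to $(\epsilon q',q'k)$, we obtain $r\leq\|q\|$ and $s\leq\|q'\|$. If $r\leq s$, then Theorem~\ref{recip} gives $(r-1)\|q'\|<\|q'\|$, so $r=1$. If $s\leq r$, the same argument gives $s=1$.
\end{proof}

\subsection{The case when $n$ divides $p-\epsilon$}
In this case the same bounds leave one further class. A last application of Theorem~\ref{count} shows that it survives only for the lens spaces of the sporadic knots.

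\begin{proposition}
\label{row3}
Let $p=n\ell+\epsilon$ with $n\geq3$ odd and $\ell\geq2$, and let $q$ be given by \eqref{qform}. If $(q,k)$ is admissible and $r,s\geq2$, then $r=2$ and $\ell=2$.
\end{proposition}

\begin{proof}
We have $2p\geq4n-2>3n$, so $r\leq\|q\|$ by \eqref{rbound}. Since $s\geq2$, Theorem~\ref{recip} (2) rules out $s\leq r$. Therefore $r<s$, and
\begin{align}
\label{lower}
(r-1)\|q'\|<s.
\end{align}

Next we compute $q'$. From $n\ell=-\epsilon(1-\epsilon p)$ we get $-\epsilon\ell q\equiv1-2\epsilon p\bmod p^2$. Hence $q'\equiv-\epsilon\ell(1+2\epsilon p)$, which we write as
\begin{align}
\label{inverse3}
\epsilon q'\equiv(p-\ell)-(1+2\epsilon\ell)p\mod p^2.
\end{align}
Since $p\geq3\ell-1>2\ell$, this shows that $\|q'\|=\ell$. The number $p-\ell=(n-1)\ell+\epsilon$ is odd, so the right side of \eqref{inverse3} has the form \eqref{oddform}. The first two terms of its sequence \eqref{beta} differ by
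\begin{align}
-(1+2\epsilon\ell)+\Big\lfloor\frac{3(p-\ell)}{2p}\Big\rfloor=
\begin{cases}
-2\epsilon\ell&\text{when } p\geq3\ell,\\
2\ell-1&\text{when } n=3\text{ and }\epsilon=-1,
\end{cases}
\end{align}
and these are the only two possibilities. Corollary~\ref{cor} (2), applied to $(\epsilon q',q'k)$, now gives $s\leq2\ell$. Together with \eqref{lower}, this yields $(r-1)\ell<2\ell$, so $r=2$.

The windows are now the pairs of adjacent residues, and we look for such a pair early in the sequence \eqref{beta34}. Write $n=2h+1$.

When $\epsilon=1$, take $t=h\ell+1$. Then $nt=h(p-1)+n$ and $(2t+1)n=2hp+2n+1$, where $2n+1<2p$. Modulo $p$ we find
\begin{align}
\beta_0=0,\qquad\beta_{h\ell+1}=(h-n)+h=-1.
\end{align}
In this case we let $X=h\ell+2$.

When $\epsilon=-1$, take $t=h\ell\geq2$. Then $nt=h(p+1)$ and $(2t+1)n=2hp+2n-1$, where $2n-1<2p$. Modulo $p$ we find
\begin{align}
\beta_1=n,\qquad\beta_{h\ell}=h+h=n-1.
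\end{align}
In this case we let $X=h\ell+1$.

In both cases, some window contains two of $\beta_0,\dots,\beta_{X-1}$, and
\begin{align}
2X=(n-1)\ell+3+\epsilon=p+3-\ell.
\end{align}
Theorem~\ref{count} requires $2-2X/p<1$, that is, $2X>p$. Hence $\ell<3$, and so $\ell=2$.
\end{proof}

\begin{remark}
To illustrate the last step, let $n=3$ and $\epsilon=1$. For $p=7$, the sequence \eqref{beta34} is $0,4,2,6,3,1,5$. The first adjacent pair is completed by the fourth term, and $4>7/2$. This is the class of a sporadic knot. For $p=13$, the sequence begins $0,10,7,4,2,12$. An adjacent pair is completed by the sixth term, and $6<13/2$, so the class with $r=2$ is excluded.
\end{remark}

\section{Proofs of the main theorems}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{admthm}]
We use the operations \eqref{sym} freely, as Remark~\ref{symrem} allows. In rows 1 and 2 we have $m\mu'=m\mu$, and in rows 3 and 4 we have $m\mu'=-dm\mu$. So the classes $\pm p\mu$ and $\pm p\mu'$ appear in every row, and we may assume that $r,s\geq2$.

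If $q\equiv\pm1\bmod p$, then Proposition~\ref{row12} shows that the pair is homeomorphic to one in row 1.

Otherwise the lens space belongs to row 3 or row 4, and we may take $q$ as in \eqref{qform} with $n\not\equiv\pm1\bmod p$. Suppose first that $2p+\epsilon=nn'$. Both factors are odd, and neither is $1$. By Proposition~\ref{row4}, one of them is $3$. The identity \eqref{inverse4} holds for any such factorization, so after replacing $(q,k)$ by $(\epsilon q',q'k)$ if necessary, we have $n=3$. But then $n$ also divides $3p-(2p+\epsilon)=p-\epsilon$.

It remains to consider $p=n\ell+\epsilon$ with $n$ odd. Since $n\not\equiv\pm1\bmod p$, we have $n\geq3$ and $\ell\geq2$. By Proposition~\ref{row3}, $p=2n+\epsilon$ and $k=\pm2p$. Set $m=\epsilon p$ and $d=-\epsilon n$. Then $d$ is odd, and
\begin{align}
m=1-2d,\qquad d(m-1)=\epsilon q,\qquad k=\pm2m.
\end{align}
Up to the sign of $q$, this is the last entry of row 3.
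\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Every class in Table~\ref{table} is realized, by \cite[Theorem 1.9]{BBL}. Conversely, suppose that $\kappa$ contains a knot with a longitudinal $S^1\times S^2$ surgery. By Lisca's theorem \cite{Lisca}, in the form \cite[Theorem 1.3]{BBL}, we may identify $L$ with one of the spaces $L(m^2,q)$ in Table~\ref{table}. By Remark~\ref{degenerate}, we may assume that $|m|\geq2$. Write $\kappa=k\mu$. Then $(q,k)$ is admissible by Proposition~\ref{surgery}, and Theorem~\ref{admthm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dpthm}]
This deduction is \cite[Theorem 1.14]{BBL}, and we recall it. A knot in a lens space is {\em simple} if it is the union of two arcs, one in a standard meridian disk of each Heegaard solid torus. Each torsion homology class contains exactly one oriented simple knot, up to isotopy. By \cite[Theorem 1.8]{BBL}, the dual of a doubly primitive knot in $S^1\times S^2$ is simple. Its class appears in Table~\ref{table} by Theorem~\ref{mainthm}, and by \cite[Theorem 1.9]{BBL} the simple knots in these classes are the duals of the knots in the three stated families.
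\end{proof}

\subsection{Final remarks}
The argument gives more than the absence of a surgery. Let $\kappa$ be a class of order $p\geq2$ in one of the lens spaces $L(p^2,q)$ of Table~\ref{table}, and suppose that the pair is not homeomorphic to one in the table. By Theorem~\ref{admthm} and the results (a) and (c) of Section~\ref{correction}, every surface $F$ as in (c), for every knot in the class $\kappa$, satisfies $-\chi(F)\geq w$. Since $F$ has at most $w$ boundary components, it cannot be planar.

Baker, Buck and Lecuona also conjecture, following Greene, that every knot in $S^1\times S^2$ with a longitudinal lens space surgery is doubly primitive \cite[Conjecture 1.1]{BBL}. This is the analogue of the Berge conjecture, and we do not prove it here. By Theorem~\ref{mainthm}, the dual of any such knot is homologous to the dual of a knot in one of the three known families. What remains is to show that the two are isotopic.

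\begin{thebibliography}{JRW13}

\bibitem[BBL16]{BBL}
K.~L. Baker, D.~Buck, and A.~G. Lecuona, \emph{Some knots in $S^1\times S^2$ with lens space surgeries}, Comm. Anal. Geom. \textbf{24} (2016), 431--470. Statements are numbered as in arXiv:1302.7011.

\bibitem[Ber18]{Berge}
J.~Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

\bibitem[Ceb]{Cebanu}
R.~Cebanu, \emph{A generalisation of property R}, Ph.D. thesis, Universit\'e du Qu\'ebec \`a Montr\'eal.

\bibitem[Gre13]{Greene}
J.~E. Greene, \emph{The lens space realization problem}, Ann. of Math. (2) \textbf{177} (2013), 449--511.

\bibitem[JRW11]{JRW}
S.~Jabuka, S.~Robins, and X.~Wang, \emph{Heegaard Floer correction terms and Dedekind--Rademacher sums}, arXiv:1105.4397.

\bibitem[Kaw79]{Kawasaki}
T.~Kawasaki, \emph{The Riemann--Roch theorem for complex $V$-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

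\bibitem[LL08]{LeeLipshitz}
D.~A. Lee and R.~Lipshitz, \emph{Covering spaces and $\mathbb{Q}$-gradings on Heegaard Floer homology}, J. Symplectic Geom. \textbf{6} (2008), 33--59.

\bibitem[Lis07]{Lisca}
P.~Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem[LV12]{LV}
M.~T. Lock and J.~A. Viaclovsky, \emph{Anti-self-dual orbifolds with cyclic quotient singularities}, arXiv:1205.4059.

\bibitem[N\'em05]{Nemethi}
A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed $3$-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[NV19]{NiVafaee}
Y.~Ni and F.~Vafaee, \emph{Null surgery on knots in L-spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8279--8306.

\bibitem[NW14]{NiWu}
Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

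\bibitem[OS03]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[Ras07]{Rasmussen}
J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem[Tur07]{Turaev}
V.~Turaev, \emph{A function on the homology of $3$-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 135--156.

\end{thebibliography}

\end{document}
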